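\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rcap}{\mathsf{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kmin}{\underline{K}}
\newcommand{\Kmax}{\overline{K}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Scattering Energy and Curvature]{Scattering Energy and the Distribution of Curvature on Riemannian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoisington and McGrath bounded the scattering energy of a domain in a geodesically convex surface by the deficit in Bol's isoperimetric inequality. We replace the supremum of the curvature in their theorem by an average of its decreasing rearrangement, as in Topping's inequality, and we find all cases of equality. For convex domains we prove an exact formula and remove their restriction on the diameter. For general domains we show that this restriction is optimal.
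\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This article concerns the relationship between the isoperimetric deficit of a domain, its asymmetry and the distribution of its curvature. Let $\Sigma$ be a smooth Riemannian surface without boundary, not necessarily complete, such that any two points are joined by exactly one geodesic, and this geodesic is minimizing. Let $\Omega\subset\Sigma$ be a precompact domain with $C^2$ boundary, area $A$, boundary length $L$ and outward unit normal $\nu$. Hoisington and McGrath \cite{HM} measure the asymmetry of $\Omega$ by its \emph{scattering energy}
\[
\Ecal(\Omega):=\frac12\iint_{\partial\Omega\times\partial\Omega}|\nu_x-\Rcap\nu_y|^2\,ds_xds_y .
\]
Here $\Rcap:T_y\Sigma\to T_x\Sigma$ is parallel transport along the segment from $y$ to $x$, followed by a change of sign in the component tangent to the segment.

Write $K$ for the curvature of $\Sigma$ and $\Omega'$ for the \emph{geodesic hull} of $\Omega$, the union of all geodesic segments with endpoints in $\Omega$. Set $\Kmax=\sup_{\Omega'}K$ and $\Kmin=\inf_{\Omega'}K$. The main theorem of \cite{HM} says that if
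\begin{equation}
\label{Ediam}
\Kmax\,\diam(\Omega)^2\le \pi^2/4,
\end{equation}
which is automatic when $\Kmax\le0$, then Bol's inequality \cite{Bol} improves to
\begin{equation}
\label{EHM}
L^2-4\pi A+\Kmax A^2\ge\Ecal(\Omega).
\end{equation}
Equality holds in \eqref{EHM} only in constant curvature. We prove a stronger inequality which is also sharp in variable curvature. Let $K^*$ be the decreasing rearrangement of $K|_{\Omega'}$, that is, the nonincreasing function on $(0,\operatorname{Area}(\Omega'))$ with the same distribution as $K|_{\Omega'}$.

\begin{theorem}
\label{Tmain}
Suppose that $\Omega$ satisfies \eqref{Ediam} or is geodesically convex. Then
\begin{equation}
\label{Emain}
L^2-4\pi A+2\int_0^A(A-s)K^*(s)\,ds\ge\Ecal(\Omega).
\end{equation}
\end{theorem}

Since $K^*\le\Kmax$, Theorem \ref{Tmain} contains \eqref{EHM}. More generally, for every $\lambda\in\R$ it gives a remainder term in an inequality of Alexandrov type \cite{Alexandrov}:
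\[
L^2-2\Big(2\pi-\int_{\Omega'}(K-\lambda)_+\,dA\Big)A+\lambda A^2\ge\Ecal(\Omega).
\]
The curvature term in \eqref{Emain} is due to Topping \cite{Topping}. He proved that a domain of Euler characteristic $\chi$ satisfies $L^2-4\pi\chi A+2\int_0^A(A-s)K^*(s)\,ds\ge0$, with the rearrangement taken over the domain itself and with no assumption on geodesics. Closely related results are due to Benjamini-Cao \cite{BC} and Morgan-Hutchings-Howards \cite{MHH}. For convex $\Omega$, the left side of \eqref{Emain} is exactly Topping's deficit. For other domains, the hull cannot be replaced by $\Omega$ (see Remark \ref{Rhull}).

Our second result identifies the extremal domains.

\begin{theorem}
\label{Tequality}
Under the hypotheses of Theorem \ref{Tmain}, equality holds in \eqref{Emain} if and only if either $\Omega'$ has constant curvature, or $\Omega$ is a rotationally symmetric geodesic disk whose curvature is a nonincreasing function of the distance to its center.
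\end{theorem}

The convex case of Theorem \ref{Tmain} comes from an identity. Two distinct points $x,y$ of a convex domain lie on a unique chord, meaning a maximal geodesic segment in the domain. Let $x\wedge y$ be whichever of $x$ and $y$ is closer to the midpoint of this chord. This is defined for almost every pair.

\begin{theorem}
\label{Tconvex}
If $\Omega$ is geodesically convex, then
\[
L^2-4\pi A+\iint_{\Omega\times\Omega}K(x\wedge y)\,dA_xdA_y=\Ecal(\Omega).
\]
\end{theorem}

Theorem \ref{Tconvex} extends to variable curvature Pleijel's formula \cite{Pleijel} for the deficit of a convex plane domain; see \cite{BP,HM,Xu} for other extensions. It also explains the form of \eqref{Emain}: when $\Omega'=\Omega$, the curvature term there is the integral of $\max\{K(x),K(y)\}$ over $\Omega\times\Omega$.

It is natural to ask whether \eqref{Ediam} can be dropped for all domains. In fact, beyond this range no constant in place of $\Kmax$ makes \eqref{EHM} true:

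\begin{theorem}
\label{Tsharp}
For every $D>\pi/2$ and $C\in\R$, there are a surface $\Sigma$ as above with $K\le1$ and a smooth, simply connected, precompact domain $\Omega\subset\Sigma$ with $\diam(\Omega)<D$ such that $L^2-4\pi A+CA^2<\Ecal(\Omega)$.
\end{theorem}

The proofs begin with an integral identity from \cite{HM}. We put it in the form $\Ecal(\Omega)=L^2-4\pi A+\int Kw\,dA$, where $w$ is a weight on $\Omega'$ of total mass $A^2$. Theorem \ref{Tmain} then follows from a sharp bound for the mass which $w$ can give to a set of prescribed area. In the plane, $w/A^2$ is the density of a random point on the segment between two random points of $\Omega$, and the bound is a consequence of the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}. Symmetrization is not available on $\Sigma$, so we prove the bound one geodesic at a time, with the help of a Lagrange multiplier. The proof of Theorem \ref{Tequality} also uses the classification in \cite{HM} of the domains with $\Ecal=0$, which rests on the boundary rigidity theorem of Pestov-Uhlmann \cite{PU}.

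Integrals over pairs of boundary points have recently been applied to the Cartan-Hadamard conjecture in higher dimensions by Chen-Ghomi-Wang \cite{CGW}, and proofs of that conjecture in all dimensions appear in the preprints \cite{OpenAI,ADNR}. These results compare with a space of constant curvature, and we do not use them.

\subsection*{Notation and Conventions}
We write $|X|$ for the area of $X\subset\Sigma$ or the Lebesgue measure of $X\subset\R$. All sets are Borel, and geodesics have unit speed. Every geodesic segment in $\Sigma$ extends to a longer minimizing one, so $\Sigma$ has no conjugate points. Hence each $\exp_x$ is a diffeomorphism from its domain onto $\Sigma$, and $\Omega'$ is open, connected and precompact.

Along a geodesic $\gamma$ we abbreviate $K(\gamma(t))$ to $K(t)$ and $\gamma^{-1}(X)$ to $X_\gamma$. We let $b(s,t)$ be the solution of
\[
b_{22}+K(t)b=0,\qquad b(s,s)=0,\qquad b_2(s,s)=1,
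\]
where subscripts denote partial derivatives. If $j,\tilde\jmath$ are solutions of the Jacobi equation with Wronskian $1$, then $b(s,t)=j(s)\tilde\jmath(t)-\tilde\jmath(s)j(t)$. Thus $b$ is antisymmetric and $bb_{12}-b_1b_2=1$. Also $b(s,t)>0$ for $s<t$.

We let $d\gamma$ be Santal\'o's measure \cite{Santalo} on the oriented maximal geodesics which meet $\Omega$, so that $dt\,d\gamma$ is the Liouville measure on unit vectors. By polar coordinates, $dA_xdA_y=b(s,t)\,ds\,dt\,d\gamma$ for $x=\gamma(s)$, $y=\gamma(t)$ and $s<t$. In particular, for $X\subset\Omega$ and $Y\subset\Sigma$,
\begin{equation}
\label{EBP}
|X||Y|=\int B(X_\gamma,Y_\gamma)\,d\gamma,\quad\text{where}\quad B(E,F):=\frac12\int_E\int_F|b(s,t)|\,dt\,ds.
\end{equation}

\section{Proof of Theorem \ref{Tconvex}}
\label{Sconvex}

We use the following identity \cite[Proposition 2.5]{HM}, which requires neither convexity nor \eqref{Ediam}. If $r$ is the distance between $x=\gamma(s)$ and $y=\gamma(t)$, then
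\begin{equation}
\label{Ek}
\Ecal(\Omega)=L^2-4\pi A+\iint_{\Omega\times\Omega}k\,dA_xdA_y,\quad k(x,y):=\frac1{b(s,t)^2}-\Delta_xr\,\Delta_yr.
\end{equation}
We first show that $k$ is a weighted average of $K$ along the segment from $x$ to $y$, with weights that may change sign.

\begin{lemma}
\label{Laverage}
Let $x=\gamma(s)$ and $y=\gamma(t)$ with $s<t$. Then
\begin{enumerate}[label=\emph{(\roman*)}]
\item $k(x,y)=b_{12}(s,t)/b(s,t)$.
\item $b(s,t)=\int_s^tb_2(\tau,s+t-\tau)\,d\tau$.
\item $b_{12}(s,t)=\int_s^tK(\tau)\,b_2(\tau,s+t-\tau)\,d\tau$.
\end{enumerate}
In particular, $k$ extends continuously to the diagonal with $k(x,x)=K(x)$.
\end{lemma}

\begin{proof}
We have $\Delta_xr=-b_1/b$ and $\Delta_yr=b_2/b$, so (i) follows from the relation $bb_{12}-b_1b_2=1$. Put $\bar\tau=s+t-\tau$. By antisymmetry and the Jacobi equation,
\begin{align*}
\frac{d}{d\tau}b(\tau,\bar\tau)&=-b_2(\tau,\bar\tau)-b_2(\bar\tau,\tau),\\
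\frac{d}{d\tau}b_{12}(\tau,\bar\tau)&=-K(\tau)b_2(\tau,\bar\tau)-K(\bar\tau)b_2(\bar\tau,\tau).
\end{align*}
Integrate over $[s,t]$. The left sides give $-2b(s,t)$ and $-2b_{12}(s,t)$, and in each line the two terms on the right have the same integral.
\end{proof}

For a set $E$ of parameters along a geodesic, define
\begin{equation}
\label{EW}
W(\tau):=\iint_{\{s,t\in E\,:\,s<\tau<t\}}b_2(\tau,s+t-\tau)\,ds\,dt.
\end{equation}
We write $W_\gamma$ for this function when $E=\Omega_\gamma$. For $p\in\Sigma$, let $w(p)$ be the integral of $W_\gamma(0)$ over the circle of geodesics with $\gamma(0)=p$, with respect to angle. Then $w$ is bounded and vanishes outside $\Omega'$, and for bounded $\varphi$,
\begin{equation}
\label{Ew}
\int_{\Omega'}\varphi w\,dA=\iint\varphi(\gamma(\tau))W_\gamma(\tau)\,d\tau\,d\gamma.
\end{equation}

\begin{prop}
\label{Pweight}
For every $\Omega$ as in Section \ref{intro},
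\[
\int_{\Omega'}w\,dA=A^2\qquad\text{and}\qquad\Ecal(\Omega)=L^2-4\pi A+\int_{\Omega'}Kw\,dA.
\]
\end{prop}

\begin{proof}
By Lemma \ref{Laverage} and Fubini's theorem, $\int W_\gamma\,d\tau$ and $\int KW_\gamma\,d\tau$ are the integrals of $b$ and $kb$, respectively, over the pairs $s<t$ in $\Omega_\gamma$. Now integrate in $\gamma$ and apply \eqref{Ew} and \eqref{Ek}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tconvex}]
Parametrize a geodesic so that $\Omega_\gamma=(-a,a)$. Performing the $t$-integration in \eqref{EW},
\begin{align*}
W_\gamma(\tau)&=\int_{-a}^\tau\big(b(\tau,s+a-\tau)-b(\tau,s)\big)\,ds\\
&=\int_{-\tau}^ab(\tau,z)\,dz-\int_{-a}^\tau b(\tau,z)\,dz=\int_{|\tau|<|z|<a}|b(\tau,z)|\,dz.
\end{align*}
Each chord through $p$ occurs with two orientations, so polar coordinates about $p$ give
\begin{equation}
\label{Etournament}
w(p)=2\,|\{q\in\Omega:p\wedge q=p\}|>0\qquad(p\in\Omega).
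\end{equation}
Therefore $\int Kw\,dA=\iint K(x\wedge y)\,dA_xdA_y$, and Proposition \ref{Pweight} completes the proof.
\end{proof}

\section{An Inequality along Geodesics}
\label{Sline}

This section contains the main estimate for nonconvex domains. We fix a geodesic and an open parameter interval $I$ of length at most $\pi/2$, on which $K$ is bounded and $K\le1$. Given sets $E$ and $F$, we always write
\[
G=E\setminus F,\qquad H=F\setminus E.
\]

\begin{prop}
\label{Pline}
Let $E,F\subset I$ and $\theta\in[0,1]$, and define $W$ by \eqref{EW}. Then
\begin{equation}
\label{Eline}
\int_{I\setminus F}W\,d\tau\ge(1-\theta^2)B(G,G)-2(1-\theta)B(G,H).
\end{equation}
Moreover:
\begin{enumerate}[label=\emph{(\roman*)}]
\item The inequality is strict if $\theta>0$ and $|G|>0$.
\item If $\theta=0$, $|H|=0$, $|F|>0$ and equality holds, then up to null sets $E$ and $F$ are intervals with the same midpoint.
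\end{enumerate}
\end{prop}

We will write $b$ as the sum of $\sin(t-s)$ and a positive superposition of products of sines. Lemma \ref{Lsine} handles the first term and Lemma \ref{Lshift} the second. Both rely on an elementary observation.

\begin{lemma}
\label{Lelem}
Let $g,h,S,Z\ge0$ satisfy $Z-S=g-h$. Assume that $4gS\ge h^2$ if $0<h\le g$, and that $4hZ\ge g^2$ if $0<g\le h$. Then $S\ge\theta h-\theta^2g$ for all $\theta\in[0,1]$. If the assumed inequalities are strict and $\theta,g>0$, then the conclusion is strict.
\end{lemma}

\begin{proof}
The cases $h=0$ and $g=0$ are immediate. If $0<h\le g$, use $\theta h-\theta^2g\le h^2/(4g)$. If $0<g\le h$, the conclusion is equivalent to $Z\ge(1-\theta)(2g-h)-(1-\theta)^2g$. The right side is at most $(2g-h)_+^2/(4g)$. This is at most $g^2/(4h)$, because $h(2g-h)_+\le g^2$ and $(2g-h)_+\le g$.
\end{proof}

\begin{lemma}
\label{Lsine}
Let $0<y-x\le\pi/2$. On $(x,y)$, define the measure $d\omega=(\sin(\tau-x)+\sin(y-\tau))\,d\tau$ and the positive kernel
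\[
J(z,\tau)=\begin{cases}\cos(x+z-2\tau)&\tau<z,\\ \cos(z+y-2\tau)&\tau>z.\end{cases}
\]
For $E,F\subset(x,y)$ and $\theta\in[0,1]$, with complements taken in $(x,y)$:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\iint_{E\times F^c}J=\omega(G)-\omega(H)+\iint_{E^c\times F}J$.
\item $\iint_{E^c\times F}J\ge\theta\omega(H)-\theta^2\omega(G)$, strictly if $\theta>0$ and $|G|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct integration shows that both marginals of $J\,dz\,d\tau$ equal $\omega$. This proves (i).

For (ii), translate so that $(x,y)=(-a,a)$, where $a\le\pi/4$. Then $\omega=(4\sin^2a)\mu$ for the probability measure $d\mu=\cos\tau\,d\tau/(2\sin a)$. Put $\varrho(z,\tau)=J(z,\tau)/(\cos z\cos\tau)$, $g=\mu(G)$, $h=\mu(H)$ and
\[
S=\iint_{E^c\times F}\varrho\,d\mu\,d\mu,\qquad Z=\iint_{E\times F^c}\varrho\,d\mu\,d\mu.
\]
These are the quantities in the statement divided by $4\sin^2a$. Replacing $E$ and $F$ by their complements exchanges $g$ with $h$ and $S$ with $Z$. By Lemma \ref{Lelem}, it is therefore enough to show that $S>h^2/(4g)$ when $0<h\le g$.

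For $\tau<z$, let $p=\tau+a$, $q=z-\tau$ and $r=a-z$. Then $J(z,\tau)=\cos(p-q)$ and $J(\tau,z)=\cos(r-q)$. Since $p+r\le\pi/2$,
\[
J(z,\tau)+J(\tau,z)\ge(\cos p+\cos r)\cos q>\cos q=\cos z\cos\tau+\sin z\sin\tau.
\]
Integrating over $H\times H$ and discarding the square $(\int_H\sin)^2$, we obtain
\begin{equation}
\label{EHH}
\iint_{H\times H}\varrho\,d\mu\,d\mu>h^2/2.
\end{equation}
This suffices if $g\ge1/2$, so suppose $g<1/2$.

Both $|p-q|$ and $|r-q|$ are at most $a+\min\{|z|,|\tau|\}$. Hence, for all $z\ne\tau$,
\[
\varrho(z,\tau)\ge f(\min\{|z|,|\tau|\}),\qquad f(v):=\frac{\cos(a+v)}{\cos v},
\]
and $f$ is decreasing and nonnegative on $[0,a]$. Let $Y=(G\cup H)^c$, so that $\mu(Y)\ge1-2g>0$ and $\mu(H)+\mu(Y)>1/2$. Choose $z$ and $\tau$ independently, according to $\mu$ conditioned on $H$ and on $Y$ respectively. If $T=\{|\cdot|>v\}$, then the probability that $\min\{|z|,|\tau|\}>v$ is at most
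\[
\min\Big\{\frac{\mu(H\cap T)}{\mu(H)},\frac{\mu(Y\cap T)}{\mu(Y)}\Big\}\le\frac{\mu(T)}{\mu(H)+\mu(Y)}\le2\Big(1-\frac{\sin v}{\sin a}\Big).
\]
Thus $\min\{|z|,|\tau|\}$ is stochastically dominated by the law with density $2\cos v/\sin a$ on $[v_0,a]$, where $\sin v_0=\frac12\sin a$. It follows that the expectation of $f(\min\{|z|,|\tau|\})$ is at least
\[
\frac2{\sin a}\int_{v_0}^a\cos(a+v)\,dv=3\cos a-\sqrt{3+\cos^2a}\ge\frac{3-\sqrt7}{\sqrt2}>\frac14.
\]
Here we used that the second expression increases with $\cos a$, and that the square of the third is $1/(8+\sqrt{63})$.

The set $E^c\times F$ contains the disjoint sets $H\times H$, $H\times(E\cap F)$ and $(E\cup F)^c\times H$, and $Y=(E\cap F)\cup(E\cup F)^c$. Our lower bound for $\varrho$ is symmetric, so together with \eqref{EHH} and $h\le g$ this gives
\[
S>\frac{h^2}2+\frac{h\,\mu(Y)}4\ge\frac{h^2}2+\frac{h^2}{4g}(1-2g)=\frac{h^2}{4g}.\qedhere
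\]
\end{proof}

\begin{lemma}
\label{Lshift}
Let $0<U\le c$ and $c+U\le\pi/2$. For bounded $E,F\subset\R$ and $\theta\in[0,1]$,
\[
\int_0^U\Big(|F\setminus(E-v)|-\theta|H|+\theta^2|G|\Big)\sin(c+v)\,dv\ge0.
\]
\end{lemma}

\begin{proof}
Let $\psi(v)$ be the probability density on $[0,1]$ proportional to $\sin(c+Uv)$. Dilate $E$ and $F$ by $1/U$, and put $g=|G|$, $h=|H|$ and
\[
S=\int_0^1|F\setminus(E-v)|\psi(v)\,dv,\qquad Z=\int_0^1|(E-v)\setminus F|\psi(v)\,dv.
\]
We must show that $S\ge\theta h-\theta^2g$. We have $Z-S=g-h$, and replacing $(E,F)$ by $(-F,-E)$ exchanges $g$ with $h$ and $S$ with $Z$. By Lemma \ref{Lelem}, it suffices to treat $\theta=h/(2g)$ when $0<h\le g$. So assume $\theta\le1/2$.

Let $\Phi(z)=(2z+z^2)/3$, so that $\Phi'$ is also a probability density on $[0,1]$. Because $c\ge U$, the function
\[
\frac{\sin(c+Uv)}{1+v}=\frac{\sin(c+Uv)}{c+Uv}\cdot\frac{c+Uv}{1+v}
\]
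is nonincreasing. So is $\psi/\Phi'$, and hence $\int_0^z\psi\ge\Phi(z)$. Set $\Gamma(x,y)=|[x,y]\setminus E|$ and $\zeta(x)=\Gamma(x,x+1)$. Since $\psi$ is nondecreasing,
\begin{equation}
\label{ESzeta}
S=\int_F\int_0^11_{E^c}(x+v)\psi(v)\,dv\,dx\ge\int_F\Phi(\zeta(x))\,dx.
\end{equation}

Define $\Lambda\in C^1[0,1]$ by $\Lambda(0)=0$ and
\[
\Lambda'(z)=\frac{(\theta-\Phi(z))_+}{1-z}=\Big(1+\frac z3-\frac{1-\theta}{1-z}\Big)_+.
\]
Then $\Lambda$ is concave, and $\Lambda(z)\le\theta z\le\Phi(z)$. Also $\Phi(3/5)>1/2$, and for $0\le z\le3/5$,
\[
-\log(1-z)\le z+\frac{z^2}2+\frac{z^3}{3(1-z)}\le\frac{13}{10}z+\frac{z^2}2\le2\Phi(z).
\]
Consequently $\Lambda\le\Lambda(1)=-\int_0^\theta\log(1-\Phi^{-1}(t))\,dt\le\theta^2$.

Now consider the Lipschitz function $\Pi(x)=\int_x^{x+1}\Lambda(\Gamma(x,y))\,dy$. Almost everywhere,
\[
\Pi'(x)=\Lambda(\zeta(x))-1_{E^c}(x)\int_x^{x+1}\Lambda'(\Gamma(x,y))\,dy.
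\]
In the last integral, the points $y\notin E$ contribute exactly $\Lambda(\zeta)$. By concavity, the points $y\in E$ contribute at least $(1-\zeta)\Lambda'(\zeta)$. Therefore
\[
\Pi'\le1_E\,\Lambda(\zeta)-1_{E^c}\,(\theta-\Phi(\zeta))_+.
\]
Since $\Pi$ takes the same value for all large $|x|$, integration gives the middle inequality in
\[
\theta h-\int_H\Phi(\zeta)\le\int_{E^c}(\theta-\Phi(\zeta))_+\le\int_E\Lambda(\zeta)\le\theta^2g+\int_{E\cap F}\Phi(\zeta).
\]
The lemma now follows from \eqref{ESzeta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pline}]
Let $V=1-K\ge0$. Variation of parameters, first in $t$ and then in $s$, shows that for $s<t$ in $I$,
\begin{equation}
\label{EDuhamel}
b(s,t)=\sin(t-s)+\iint_{p\le q}\sin((p-s)_+)\sin((t-q)_+)\,d\mathsf n(p,q).
\end{equation}
Here $\mathsf n$ is the sum of the measure $V(p)\,dp$ on the diagonal and the measure $V(p)b(p,q)V(q)\,dp\,dq$ on $\{p<q\}$, so it is finite and nonnegative. Splitting the $\tau$-integral at $(s+t)/2$, we can write the left side of \eqref{Eline} as
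\[
Z[b]:=\iint_{\{s,t\in E\,:\,s<t\}}\int_0^{\frac{t-s}2}\big(1_{F^c}(s+v)\,b_2-1_{F^c}(t-v)\,b_1\big)\,dv\,ds\,dt,
\]
with $b_1$ and $b_2$ evaluated at $(s+v,t-v)$. Thus both sides of \eqref{Eline} are linear in the restriction of $b$ to $\{s<t\}$, and they make sense for Lipschitz functions. By Fubini's theorem, it suffices to prove \eqref{Eline} with $b$ replaced by each of the functions in \eqref{EDuhamel}, and to prove (i) and (ii) for $\sin(t-s)$.

\smallskip
\emph{The case $b=\sin(t-s)$.} Now $Z[b]$ is the integral of
\[
e(s,t):=\int_{(s,t)\setminus F}\cos(s+t-2\tau)\,d\tau\ge0
\]
over the pairs $s<t$ in $E$. We sort these pairs by removing the extreme points of $G$ successively. This adapts a familiar way of counting sums of integers; compare Pollard's inequality \cite{Pollard}.

Let $\alpha\mapsto x_\alpha$ be the increasing map which carries Lebesgue measure on $(0,|G|)$ to Lebesgue measure on $G$. For $0<\alpha<|G|/2$, put $y_\alpha=x_{|G|-\alpha}$ and $I_\alpha=(x_\alpha,y_\alpha)$, and let $J_\alpha,\omega_\alpha$ be the kernel and measure of Lemma \ref{Lsine} on $I_\alpha$. Keep only the pairs $(x_\alpha,z)$ and $(z,y_\alpha)$ with $z\in E\cap I_\alpha$. No pair is listed twice, so Lemma \ref{Lsine} gives
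\begin{align*}
Z[b]&\ge\int_0^{|G|/2}\Big(\iint_{(E\cap I_\alpha)\times(I_\alpha\setminus F)}J_\alpha\Big)d\alpha\\
&\ge\int_0^{|G|/2}\Big((1-\theta^2)\,\omega_\alpha(G\cap I_\alpha)-(1-\theta)\,\omega_\alpha(H\cap I_\alpha)\Big)d\alpha.
\end{align*}
Almost every pair of points of $G$ is listed, so $\int\omega_\alpha(G\cap I_\alpha)\,d\alpha=B(G,G)$. Also $\int\omega_\alpha(H\cap I_\alpha)\,d\alpha\le2B(G,H)$. This proves \eqref{Eline}, and (i) follows from the strictness in Lemma \ref{Lsine}.

In the situation of (ii), $e$ vanishes on almost every discarded pair. Pairs of points of $F$ were discarded, so $F$ is an interval up to a null set. If $|G|=0$ we are done. Otherwise, $e>0$ on almost every pair with one point in $G$ and one in $F$. These pairs must have been kept, so $F\subset I_\alpha$ up to a null set for almost every $\alpha$. Equality and Lemma \ref{Lsine}(i) then force $|I_\alpha\setminus E|=0$. Letting $\alpha\to0$ shows that $E$ is an interval up to a null set. Letting $\alpha\to|G|/2$ shows that half of $G$ lies on each side of $F$. This proves (ii).

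\smallskip
\emph{The case $b=\sin((p-s)_+)\sin((t-q)_+)$.} Let
\[
E_1=\{x>0:p-x\in E\},\qquad E_2=\{y>0:q+y\in E\},
\]
and define $F_1,F_2$ in the same way. With $\ell=p-\inf I$, we have $E_1,F_1\subset(0,\ell)$ and $E_2,F_2\subset(0,\pi/2-\ell)$. Let $m$ be the measure on $\R$ with density $\sin x$ on $(0,\pi/2)$ and $0$ elsewhere. For $i=1,2$, put
\begin{gather*}
g_i=m(E_i\setminus F_i),\qquad h_i=m(F_i\setminus E_i),\qquad\delta_i=g_i-h_i,\\
D_i(v)=m(E_i)-m(E_i-v),\\
R_i(v)=m((E_i-v)\setminus F_i),\qquad S_i(v)=m(F_i\setminus(E_i-v)).
\end{gather*}
Then $R_i=\delta_i-D_i+S_i$ and $D_i'(v)=\int_{E_i\cap(v,\infty)}\cos(y-v)\,dy\ge0$. Substituting $b$ in the definition of $Z[b]$ gives
\[
Z[b]=\int_0^\infty(R_1D_2'+R_2D_1')\,dv\ge0,
\]
while the right side of \eqref{Eline} is
\begin{equation}
\label{Etarget}
(1-\theta^2)g_1g_2-(1-\theta)(g_1h_2+h_1g_2)=\delta_1\delta_2+(h_1-\theta g_1)(\theta g_2-h_2).
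\end{equation}
We may assume that $g_1,g_2>0$ and, by symmetry, that $h_2/g_2\le h_1/g_1$. If $\delta_2\le0$, then \eqref{Etarget} is at most $-(1-\theta)^2g_1g_2$, and there is nothing to prove. Otherwise choose $U$ with $D_2(U)=\delta_2$. Using $R_2\ge\delta_2-D_2$ and integrating by parts,
\begin{equation}
\label{Estop}
Z[b]\ge\int_0^U(R_1+D_1)D_2'\,dv=\delta_1\delta_2+\int_0^US_1D_2'\,dv.
\end{equation}
If $h_1\le\theta g_1$, then $h_2\le\theta g_2$ as well, so \eqref{Etarget} is at most $\delta_1\delta_2$ and we are done. If $h_1>\theta g_1$, we use $\theta g_2-h_2\le\theta\delta_2$. By \eqref{Etarget} and \eqref{Estop}, it remains to show that
\[
\int_0^U(S_1-\theta h_1+\theta^2g_1)D_2'\,dv\ge0.
\]
By the formula for $D_2'$, with $c=\pi/2-y$, this follows if
\begin{equation}
\label{Elast}
\int_0^{U'}(S_1(v)-\theta h_1+\theta^2g_1)\sin(c+v)\,dv\ge0
\end{equation}
whenever $c\ge\ell$ and $0<U'\le\pi/2-c$. For $v\ge\ell$ we have $S_1(v)=m(F_1)\ge h_1$, so we may assume $U'\le\ell$. Apply Lemma \ref{Lshift} to $E_1\cap(a,\infty)$ and $F_1\cap(a,\infty)$, multiply by $\cos a$, and integrate over $0<a<\pi/2$. Since $m(Y)=\int_0^{\pi/2}|Y\cap(a,\infty)|\cos a\,da$ for $Y\subset(-\infty,\pi/2)$, the result is \eqref{Elast}.
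\end{proof}

\section{Proof of Theorem \ref{Tmain}}
\label{Smain}

We can now bound the concentration of $w$.

\begin{prop}
\label{Pmass}
Under the hypotheses of Theorem \ref{Tmain}, $w>0$ on $\Omega'$, and every $F\subset\Omega'$ satisfies
\begin{equation}
\label{Emass}
\int_{\Omega'\setminus F}w\,dA\ge(A-|F|)_+^2.
\end{equation}
Suppose that equality holds and $|\Omega'\setminus F|>0$. Then $|F\setminus\Omega|=0$, and for almost every $\gamma$ with $|F_\gamma|>0$, the sets $F_\gamma$ and $\Omega_\gamma$ are, up to null sets, intervals with the same midpoint.
\end{prop}

\begin{proof}
Let $G=\Omega\setminus F$ and $H=F\setminus\Omega$. If $\Omega$ is convex, then $\Omega'=\Omega$, and \eqref{Etournament} gives $w>0$ and
\[
\int_Gw\,dA=|G|^2+2\iint_{G\times F}1_{\{p\wedge q=p\}}\,dA_pdA_q.
\]
This proves \eqref{Emass}. Equality means that on almost every chord, almost every point of $F$ is closer to the midpoint than almost every point of $G$, as claimed.

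Now assume \eqref{Ediam}. After rescaling the metric, $\Kmax\le1$ and $\diam(\Omega)\le\pi/2$. For each $\gamma$, the convex hull $I$ of $\Omega_\gamma$ has length at most $\pi/2$, and $\gamma(I)\subset\Omega'$. By Sturm comparison, $b_2>0$ on $I\times I$. Through each $p\in\Omega'$ there is a nonempty open set of geodesics which meet $\Omega$ on both sides of $p$, so $w(p)>0$. This settles the case $|F|\ge A$, in which equality requires $|\Omega'\setminus F|=0$.

If $|F|<A$, then $\theta:=|H|/|G|$ lies in $[0,1)$. Apply Proposition \ref{Pline} to $\Omega_\gamma$ and $F_\gamma\cap I$, with this same $\theta$ for all $\gamma$, and note that $B(G_\gamma,H_\gamma\cap I)\le B(G_\gamma,H_\gamma)$. Integrating by means of \eqref{Ew} and \eqref{EBP},
\[
\int_{\Omega'\setminus F}w\,dA\ge(1-\theta^2)|G|^2-2(1-\theta)|G||H|=(|G|-|H|)^2=(A-|F|)^2.
\]
If equality holds, then $\theta=0$ by Proposition \ref{Pline}(i), and the last assertion follows from Proposition \ref{Pline}(ii).
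\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $F_\lambda=\{p\in\Omega':K(p)>\lambda\}$. Since $w$ has mass $A^2$, \eqref{Emass} says that
\[
\int_{F_\lambda}w\,dA\le A^2-(A-|F_\lambda|)_+^2=2\int_0^A(A-s)1_{\{K^*(s)>\lambda\}}\,ds.
\]
Integrate over $\lambda>\Kmin$ and add $\Kmin A^2$ to both sides. This gives
\[
\int_{\Omega'}Kw\,dA\le2\int_0^A(A-s)K^*(s)\,ds,
\]
and \eqref{Emain} follows from Proposition \ref{Pweight}.
\end{proof}

\begin{remark}
The same argument, applied to the superlevel sets of $-K$, bounds the scattering energy from below. If $K_*$ is the increasing rearrangement of $K|_{\Omega'}$, then under the hypotheses of Theorem \ref{Tmain},
\[
\Ecal(\Omega)\ge L^2-4\pi A+2\int_0^A(A-s)K_*(s)\,ds.
\]
\end{remark}

\begin{remark}
\label{Rhull}
The curvature on $\Omega'\setminus\Omega$ cannot be ignored. Take a nonconvex, simply connected domain in a flat disk. Perturb the metric slightly so that $K\ge0$, $K=0$ on $\Omega$, and $K>0$ somewhere in $\Omega'$. Then $\Ecal(\Omega)>L^2-4\pi A$, because $w>0$ on $\Omega'$.
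\end{remark}

\section{Domains Attaining Equality}
\label{Sequality}

We turn to Theorem \ref{Tequality}. In the next two lemmas we assume that equality holds in \eqref{Emain} and that $K$ is not constant on $\Omega'$. We keep the notation $F_\lambda$, and we write $P$ for the nonempty open set $\{p\in\Omega':K(p)>\Kmin\}$.

\begin{lemma}
\label{Lchords}
The set $P$ is contained in $\Omega$, and the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item A maximal geodesic which meets $P$ intersects $\Omega$ in a single chord, whose endpoints depend continuously on the geodesic.
\item On each such chord, $K$ is a nonincreasing function of the distance to the midpoint.
\item A function on $\partial\Omega$ which takes equal values at the two ends of each such chord is constant.
\item $K=\Kmin$ on $\partial\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equality holds in \eqref{Emass} for $F=F_\lambda$ and almost every $\lambda\in(\Kmin,\Kmax)$. Apply Proposition \ref{Pmass} to a countable dense set of such $\lambda$. Since $P$ is open and $\Omega$ is the interior of its closure, we find that $P\subset\Omega$. We also find that for almost every $\gamma$ meeting $P$, the set $\Omega_\gamma$ is an interval up to a null set, and (ii) holds on this interval.

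It follows that the segment $[p,y]$ lies in $\overline\Omega$ for almost every $(p,y)\in P\times\Omega$, and so by continuity for all $(p,y)\in P\times\overline\Omega$. For fixed $y$, the union of the half-open segments $[p,y)$ over $p\in P\setminus\{y\}$ is open, so it lies in $\Omega$. Thus a geodesic meeting $P$ intersects $\Omega$ in one chord, and intersects $\overline\Omega$ in the closure of that chord. This implies (i), and (ii) extends to all such chords by continuity.

By (i), $\partial\Omega$ is a continuous radial graph about any point of $P$, so it is connected. Given $y\in\partial\Omega$, let $x$ be the other end of a chord from $y$ which meets $P$. For $y'\in\partial\Omega$ near $y$, the segment from $x$ to $y'$ is also such a chord. A function as in (iii) is therefore locally constant, which proves (iii).

By (ii) and (iii), $K$ is constant on $\partial\Omega$, with value $\inf_\Omega K$. This proves (iv) if $\Omega'=\Omega$. Otherwise $\Omega'$ contains a point of $\partial\Omega$, and $K=\Kmin$ there because $P\subset\Omega$.
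\end{proof}

In the plane, a function whose level sets are concentric homothetic ellipses has the symmetry in Lemma \ref{Lchords}(ii). So this symmetry alone does not force level curves to be circles, and we need to use that the function in question is the curvature.

\begin{lemma}
\label{Llocal}
In $P\cap\{\nabla K\ne0\}$, the level curves of $K$ contain no geodesic segments, and $|\nabla K|$ is locally constant along them.
\end{lemma}

\begin{proof}
On this set let $\phi=|\nabla K|$ and $N=\nabla K/\phi$, and let $T$ be a unit field orthogonal to $N$. Consider the chord through a point $p$ with direction $v$. By Lemma \ref{Lchords}(ii), its midpoint lies ahead of $p$ if $dK(v)>0$ and behind $p$ if $dK(v)<0$. By continuity, $p$ is the midpoint when $v=T$. A chord has only one midpoint, so the first assertion follows. We also see that
\begin{equation}
\label{Eeven}
t\mapsto K(\exp_p(tT))\quad\text{is even near }t=0.
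\end{equation}

Define $\kappa$ and $\sigma$ by $\nabla_TT=\kappa N$ and $\nabla_NT=\sigma N$, and write $f'$ for $Tf$. The formula for $[T,N]$ and the Gauss equation read
\begin{equation}
\label{Eframe}
N(f')=(Nf)'+\kappa f'+\sigma Nf,\qquad N\kappa=K+\sigma'+\kappa^2+\sigma^2.
\end{equation}
Let $\beta=N\log\phi$. Taking $f=K$ and then $f=\log\phi$ gives
\[
\phi'=-\sigma\phi,\qquad\beta'=-N\sigma+\kappa\sigma-\sigma\beta.
\]
We must show that $\sigma=0$. By the first assertion, it is enough to do so on the dense open set where $\kappa\ne0$.

Writing tangent vectors as $\xi T+\eta N$, the generator of the geodesic flow is
\[
X=\xi T+\eta N+(\kappa\xi+\sigma\eta)(\eta\partial_\xi-\xi\partial_\eta).
\]
We calculate
\begin{align*}
XK&=\phi\eta,\qquad X^2K=\phi(-\kappa\xi^2-2\sigma\xi\eta+\beta\eta^2),\\
X^3K&=\phi(3\kappa\sigma-\kappa')\xi^3+Q\,XK,
\end{align*}
where $Q=Q_1\xi^2+Q_2\xi\eta+Q_3\eta^2$ has
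\[
Q_1=3(\sigma^2-\sigma'-\kappa^2-\kappa\beta)-K,\qquad Q_2=-3(N\sigma+\kappa\sigma+2\sigma\beta).
\]
By \eqref{Eeven}, $X^3K$ and $X^5K$ vanish at $(\xi,\eta)=(1,0)$. The first condition gives $\kappa'=3\kappa\sigma$, so $X^3K=Q\,XK$ identically. Then $X^5K=-2\phi\kappa(Q_1'-\kappa Q_2)$ at $(1,0)$, and the second condition becomes
\[
2\kappa N\sigma=\sigma''-2\sigma\sigma'+6\kappa^2\sigma.
\]
On the other hand, \eqref{Eframe} with $f=\kappa$ gives
\[
3\kappa N\sigma=\sigma''+7\kappa^2\sigma-2K\sigma-2\sigma^3.
\]
In terms of $\rho:=\sigma'-\sigma^2-K$, these two equations and the Gauss equation say that
\begin{equation}
\label{Erho}
N\sigma=\sigma(\kappa+2\rho/\kappa),\qquad\rho'=4\sigma(\rho-\kappa^2),\qquad N\kappa=2\sigma'-\rho+\kappa^2.
\end{equation}
Next, \eqref{Eframe} with $f=\sigma$ yields
\[
N\rho=M-\phi,\qquad\text{where }M:=2\kappa\sigma'-6\kappa\sigma^2+2\rho\sigma'/\kappa.
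\]
Using $\sigma''=\rho'+2\sigma\sigma'$, we find $M'=\sigma(3M-16\kappa\sigma'-8\kappa^3+8\rho^2/\kappa)$. Hence \eqref{Eframe} with $f=\rho$ gives
\[
N(\rho')=M'+\kappa\rho'+\sigma M=\sigma\big(4M-16\kappa\sigma'+4\kappa\rho-12\kappa^3+8\rho^2/\kappa\big).
\]
But applying $N$ directly to the middle equation of \eqref{Erho} gives
\begin{align*}
N(\rho')&=4(\rho-\kappa^2)N\sigma+4\sigma N\rho-8\sigma\kappa N\kappa\\
&=\sigma\big(4M-16\kappa\sigma'+4\kappa\rho-12\kappa^3+8\rho^2/\kappa\big)-4\sigma\phi.
\end{align*}
Since $\phi>0$, we conclude that $\sigma=0$.
\end{proof}

We will use the following result of \cite[Theorem 1.4 and Section 5]{HM}: a domain with zero scattering energy and no conjugate boundary points is isometric to a disk with a metric $dr^2+f(r)^2d\vartheta^2$.

\begin{proof}[Proof of Theorem \ref{Tequality}]
Suppose that equality holds and that $K$ is not constant on $\Omega'$. Let $\lambda\in(\Kmin,\Kmax)$ be a regular value of $K$. By Lemma \ref{Lchords}, $F_\lambda$ is a smooth convex domain with closure in $P$. By Lemma \ref{Llocal}, its boundary contains no geodesic segment, and $|\nabla K|$ is constant there.

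For distinct $x,y\in\partial F_\lambda$, let $\alpha_x$ and $\alpha_y$ be the angles at $x$ and $y$ between the segment $[x,y]$ and the positively oriented boundary arc from $x$ to $y$. By Lemma \ref{Lchords}(ii), $x$ and $y$ are symmetric about the midpoint of the chord of $\Omega$ through them, and the derivatives of $K$ along this chord at $x$ and $y$ are opposite. Hence $\sin\alpha_x=\sin\alpha_y$. Fix $x$ and let $y$ travel once around the boundary. Then $\alpha_x$ increases strictly from $0$ to $\pi$, and $\alpha_y$ varies continuously with the same limits. It follows that $\alpha_x=\alpha_y$, which means that $\Ecal(F_\lambda)=0$. So $F_\lambda$ is a rotationally symmetric geodesic disk.

The rotations of one of these disks preserve $K$, and so preserve each smaller one. The disks therefore have a common center $o$. By Sard's theorem they exhaust $P$, and $K=\Kmin$ on $\Omega\setminus P$. Thus $K$ is a nonincreasing function of the distance $r$ to $o$ throughout $\Omega$. Since $\Omega$ is star-shaped about $o$, its metric has the form $dr^2+f(r)^2d\vartheta^2$.

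A chord meeting $P$ has the same midpoint as its intersection with some $F_\lambda$. By reflection symmetry, this midpoint is either $o$ or a point where $\dot r=0$. In both cases $r$ is even about the midpoint; in the second case this follows from Clairaut's equation $\ddot r=c^2f'(r)/f(r)^3$, where $c$ is constant. By Lemma \ref{Lchords}(iii), $r$ is constant on $\partial\Omega$, so $\Omega$ is a disk of the stated kind.

Conversely, if $\Omega'$ has constant curvature, equality follows from Proposition \ref{Pweight}. Let $\Omega$ be a geodesic disk with metric $dr^2+f(r)^2d\vartheta^2$ and nonincreasing curvature. Since $\Sigma$ has no closed geodesics, $f'>0$, so $r$ is convex along geodesics in $\Omega$. The set of pairs in $\Omega\times\Omega$ whose segment lies in $\Omega$ is therefore closed as well as open, and $\Omega$ is convex. On each chord, $r$ is convex and even about the midpoint. Hence $K(x\wedge y)=\max\{K(x),K(y)\}$, and Theorem \ref{Tconvex} gives equality.
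\end{proof}

\section{Proof of Theorem \ref{Tsharp}}
\label{Ssharp}

The example is a spherical cap, modified by a thin ring of very negative curvature.

\begin{proof}[Proof of Theorem \ref{Tsharp}]
Choose $a$ with $\pi/2<2a<\min\{D,\pi\}$. Since $\cot2a<0$, we can choose $\varepsilon>0$ and $R$ with
\[
2a+\varepsilon<D,\qquad a+\varepsilon<R<\pi/2,\qquad-\cot(2a)\cot\varepsilon>2C-1.
\]
For $0<\delta<\varepsilon$ and $n>0$, let $V\ge0$ be a smooth function with compact support in $(a,a+\delta)$ and integral $n$. Give the disk $\{r\le R\}$ the metric $dr^2+f(r)^2d\vartheta^2$ with curvature $K=1-V(r)$.

By Sturm comparison, $f'/f\ge\cot r$. Hence the boundary is strictly convex, and $(\cos r)''+\cos r\le0$ along geodesics. Since $\cos r>0$, all geodesics have length less than $\pi$, and so there are no conjugate points. A compact surface with strictly convex boundary, no trapped geodesics and no conjugate points is simple: any two points are joined by a unique geodesic, which is minimizing \cite[Section 3.8]{PSU}. As $\cos r$ is concave along geodesics, the interior $\Sigma$ of the disk has the same property.

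Let $\gamma$ be a geodesic with $\gamma(0)$ at the center, and put $x=\gamma(-a)$ and $y=\gamma(a+\varepsilon)$. As $\delta\to0$, the Jacobi fields between $x$ and $y$ converge to solutions of $j''+j=0$ whose derivative jumps by $nj(a)$ at $a$. Therefore
\begin{align*}
b(-a,a+\varepsilon)&\to\sin(2a+\varepsilon)+n\sin(2a)\sin\varepsilon,\\
b_{12}(-a,a+\varepsilon)&\to\sin(2a+\varepsilon)-n\cos(2a)\cos\varepsilon.
\end{align*}
By Lemma \ref{Laverage}(i), we can fix $n$ large and then $\delta$ small so that $k(x,y)>2C-1$.

Let $\Omega$ be a smooth, simply connected domain formed by joining two small disks of equal area, centered at $x$ and $y$, by a much thinner strip along $\gamma$. Let the disks shrink, with the area of the strip negligible compared to theirs. Then eventually $\diam(\Omega)<D$. Since $k$ is continuous and $k(x,x)=k(y,y)=1$,
\[
\frac1{A^2}\iint_{\Omega\times\Omega}k\,dA\,dA\longrightarrow\frac{1+k(x,y)}2>C.
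\]
The theorem now follows from \eqref{Ek}.
\end{proof}

\end{document}
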